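\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\rcdkn}{{\rm RCD}^*(K,N)}
\newcommand{\R}{\mathbb R}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the cosine formula in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Mondino proved that in an $\rcdkn$ space the angle between the geodesics pointing to two fixed points is given, at almost every base point, by the cosine formula. We give a short proof which uses neither harmonic functions nor Sobolev calculus. The angle in every blow-up turns out to be prescribed by the derivative of a single Lipschitz function of one real variable. The same argument yields the cosine formula in two independent variables, which Han and Mondino left open.
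\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are several ways to measure an angle in a metric space $(X,\d)$. Let $\gamma,\eta$ be unit speed geodesics going from a point $x$ to points $p$ and $q$, and write $r_p:=\d(p,\cdot)$, $r_q:=\d(q,\cdot)$. One can take the limit of the Euclidean comparison angles of the triangles $\gamma_s\,x\,\eta_t$. One can differentiate $r_p$ along $\eta$, which gives the angle $\angle\gamma x\eta$ of Han and Mondino \cite{HM}. One can also differentiate the local Lipschitz constant of $r_p+\eps r_q$ in $\eps$, which gives the angle $\angle pxq$ of Mondino \cite{M}. The definitions are recalled in Section \ref{sec:def}. The question is whether these limits exist and agree.

In Alexandrov spaces the comparison angles converge by monotonicity \cite{BBI}. Under a lower Ricci bound they need not converge: Colding and Naber \cite{CN} built a Ricci limit space with a point where all tangent cones are Euclidean, and yet no two geodesics form an angle. On the positive side, Honda \cite{H} showed that in a Ricci limit space the comparison angles converge along the diagonal $s=t$ whenever both geodesics extend beyond $x$. For $\rcdkn$ spaces, the main theorem of \cite{HM} says that at almost every $x$ the diagonal limit exists and equals both $\angle\gamma x\eta$ and $\angle pxq$. We reprove that theorem, and remove the restriction $s=t$.

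\begin{theorem}[Cosine formula]\label{thm:intro}
Let $\ms$ be an $\rcdkn$ space, with $K\in\R$ and $N\in(1,\infty)$, and let $p,q\in X$. Then $\mm$-a.e.\ $x\in X$ is joined to $p$ and to $q$ by unique unit speed geodesics $\gamma^{xp},\gamma^{xq}$, the following angles and limit exist, and
\begin{equation}\label{eq:intro}
\angle\gamma^{xp}x\gamma^{xq}=\angle pxq=\lim_{s,t\downarrow0}\arccos\frac{s^2+t^2-\d^2(\gamma^{xp}_s,\gamma^{xq}_t)}{2st}.
\end{equation}
\end{theorem}

The case $s=t$ is \cite[Theorem 1.1]{HM}. Theorem \ref{thm:main} below also identifies \eqref{eq:intro} with the angle in the tangent cone, as in \cite[Theorem 4.4]{HM}. The limit in two independent variables is posed as an open problem, even for Ricci limit spaces, in \cite[Remark 4.5]{HM}, where it is obtained for $s/t$ bounded away from $0$ and $\infty$.

The difficulty is to show that the angle seen in a blow-up at $x$ does not depend on the sequence of scales. In \cite{HM} this is done by averaging $\la\nabla r_p,\nabla r_q\ra$ over small balls and passing the averages to the limit. That requires Cheeger's differentiation theory \cite{C}, the Euclidean tangents of \cite{MN}, Laplacian comparison, estimates for the Poisson equation and for harmonic approximations of distance functions, and strong $W^{1,2}$ convergence on varying spaces \cite{AH,GMS}.

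None of these tools is used here. We evaluate $r_p$ along the geodesic $\gamma^{xq}$ instead of averaging its gradient over balls. The function $t\mapsto r_p(\gamma^{xq}_t)$ is Lipschitz, and Fubini's theorem shows that it has a derivative $-c$ at $t=0$ for almost every $x$ (Lemma \ref{lem:ae}). In any blow-up the two geodesics become lines, with directions $u,v$ in a Euclidean factor, and by the triangle inequality $r_p(x)-r_p$ becomes the linear function $\la u,\cdot\ra$ (Lemma \ref{lem:linear}). Evaluating at $v$ gives $\la u,v\ra=c$, whatever the scales. All the angles in \eqref{eq:intro} are then computed by linear algebra.

From the theory of $\rcdkn$ spaces we take the a.e.\ uniqueness and contraction of geodesics towards a point \cite{GRS}, and the compactness and splitting theorems \cite{GMS,G}. These results also underlie the proof in \cite{HM}, and none of them compares blow-ups at different scales. No statement of \cite{HM} is used.

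Several ingredients have earlier sources. Blowing up an extendable geodesic and splitting off the resulting line goes back to Cheeger and Colding \cite{CC}, and to Gigli, Mondino and Rajala \cite{GMR} in the present setting. The splitting theorem is used for angles in \cite{H}, and distance functions are blown up to Busemann functions in \cite{HM}. More recently, the splitting of tangents along curves was used in \cite{NPS} to prove infinitesimal Hilbertianity. The proof of Lemma \ref{lem:ae} is a version of the self-intersection argument of optimal transport \cite{BC,CH,K}, and the extendability it asserts is known from the proof of \cite[Lemma 3.1]{GMR}. The contribution of this note is the observation that one derivative along one geodesic replaces all the analysis on balls, and the passage to two variables.

\section{Preliminaries}

\subsection{Metric measure spaces}
Throughout, $\ms$ is an $\rcdkn$ space with $K\in\R$, $N\in(1,\infty)$ and ${\rm supp}\,\mm=X$; see \cite{EKS} for the definition. We exclude the case of a single point, where there are no angles. Then $X$ is proper and geodesic, and $\mm$ is finite on bounded sets and has no atoms.

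A \emph{geodesic} is an isometric embedding $t\mapsto\gamma_t$ of a compact interval, and a \emph{line} is an isometric embedding of $\R$. A geodesic $\gamma:[0,L]\to X$ is \emph{extendable} if it is the restriction of a geodesic defined on $[-\delta,L]$ for some $\delta>0$. In that case we fix one extension and call it $\gamma$ too. The local Lipschitz constant of $f:X\to\R$ is
\[
\lip(f)(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\d(x,y)}.
\]

\subsection{Optimal transport towards a point}
The next statement is due to Gigli, Rajala and Sturm \cite[Corollaries 1.4 and 1.5]{GRS}. Part (ii) is the measure contraction property ${\rm MCP}(K,N)$, with the distortion coefficient replaced by a lower bound.

\begin{proposition}\label{prop:mcp}
Let $q\in X$.
\begin{enumerate}
\item[(i)] There is a Borel set $D_q\subset X\setminus\{q\}$ of full measure such that each $x\in D_q$ is joined to $q$ by exactly one geodesic $\gamma^{xq}:[0,r_q(x)]\to X$.
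\item[(ii)] Put $T_t(x):=\gamma^{xq}_{t\,r_q(x)}$. For each $R>0$ there is $C=C(K,N,R)$ such that, for all Borel sets $A\subset D_q\cap B_R(q)$ and $U\subset X$,
\[
\mm\big(\{x\in A: T_t(x)\in U\}\big)\le C\,\mm(U),\qquad 0\le t\le \tfrac12 .
\]
\end{enumerate}
\end{proposition}

By uniqueness and the Arzel\`a--Ascoli theorem, $(x,t)\mapsto T_t(x)$ is continuous on $D_q\times[0,1]$.

\subsection{Tangent cones}
Let $x\in X$ and let $\rho_i>0$ tend to $0$. By compactness and stability (\cite{GMS}; see also \cite[Section 2]{GMR}), a subsequence of $(X,\rho_i^{-1}\d,x)$ converges in the pointed Gromov--Hausdorff sense to a space which carries an ${\rm RCD}^*(0,N)$ structure. We realize the convergence in a common metric space. Thus distances between converging points converge, every point of the limit is a limit of points $y_i\in X$, and every sequence with $\d(x,y_i)=O(\rho_i)$ has a converging subsequence.

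Gigli's splitting theorem \cite{G} states that an ${\rm RCD}^*(0,N)$ space containing a line is isometric to a product $\R\times Y'$, where $Y'$ is ${\rm RCD}^*(0,N-1)$ if $N\ge2$ and is a point if $N<2$. Products always carry the Pythagorean distance. Applying the theorem at most $N$ times, we can write the pointed limit as
\begin{equation}\label{eq:split}
\big(\R^k\times Z,\ (0,z)\big),\qquad\text{where $(Z,\d_Z)$ contains no line.}
\end{equation}
A line in a product projects to a constant speed minimizing curve in each factor \cite[Proposition I.5.3]{BH}. Its projection to $Z$ is therefore constant.

Now let $\gamma$ be an extendable geodesic with $\gamma_0=x$. By Arzel\`a--Ascoli, along a further subsequence the curves $\tau\mapsto\gamma_{\tau\rho_i}$ converge to a line through $(0,z)$. So there is a unit vector $u\in\R^k$ such that
\begin{equation}\label{eq:direction}
\gamma_{\tau\rho_i}\to(\tau u,z)\qquad\text{for every }\tau\in\R .
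\end{equation}
We call $u$ the \emph{direction} of $\gamma$ along $(\rho_i)$.

\section{Definition of angle}\label{sec:def}

\subsection{Angle between three points}
\begin{definition}[\cite{M,HM}]\label{def:points}
For $p,q\in X$ and $x\ne p,q$, the angle $\angle pxq\in[0,\pi]$ is defined by
\[
\cos\angle pxq:=\lim_{\eps\to0}\frac{\lip(r_p+\eps r_q)(x)^2-\lip(r_p)(x)^2}{2\eps},
\]
provided that this two-sided limit exists.
\end{definition}

\subsection{Angle between two geodesics}
\begin{definition}[\cite{HM}]\label{def:geod}
Let $\gamma,\eta$ be nonconstant geodesics starting at $x$, and let $p$ be the endpoint of $\gamma$. The angle $\angle\gamma x\eta\in[0,\pi]$ is defined by
\[
\cos\angle\gamma x\eta:=\lim_{t\downarrow0}\frac{r_p(x)-r_p(\eta_t)}{t},
\]
provided that this limit exists.
\end{definition}

\begin{remark}[Parametrization]
In \cite{HM} geodesics are parametrized on $[0,1]$, and the angle is the derivative along $\eta$ of $f_\gamma=-\d(x,p)\,r_p$, divided by the two speeds \cite[(1.1)]{HM}. This is the same number as in Definition \ref{def:geod}. The cosine formula of \cite{HM} has to be read with unit speed, as one sees already in $\R^2$, and this is the reason for our convention.
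\end{remark}

\section{The cosine formula for angles in $\rcdkn$ spaces}

The first lemma selects the base points. It is the only step of the proof which involves the measure.

\begin{lemma}\label{lem:ae}
Let $q\in X$ and let $f:X\to\R$ be Lipschitz. For $\mm$-a.e.\ $x\in D_q$, the geodesic $\gamma^{xq}$ is extendable and $t\mapsto f(\gamma^{xq}_t)$ has a right derivative at $0$.
\end{lemma}

\begin{proof}
Let $E\subset D_q$ be the set where at least one of the two properties fails. It is a Borel set. Indeed, $\gamma^{xq}$ is extendable exactly when $x$ belongs to one of the sets
\[
\{x:\ \d(x,y)=1/n\text{ and } r_q(y)=r_q(x)+1/n\text{ for some }y\},\qquad n\ge1,
\]
which are closed because $X$ is proper. The second property asks for the convergence, as $t\downarrow0$, of $(f(T_t(x))-f(x))/t$, which is continuous in $(x,t)$.

Let $\sigma:[0,\ell]\to X$ be any geodesic ending at $q$. The Lipschitz function $f\circ\sigma$ is differentiable at a.e.\ $\tau\in(0,\ell)$. For such $\tau$ we have $\sigma_\tau\notin E$: if $\sigma_\tau\in D_q$, then its geodesic to $q$ is $t\mapsto\sigma_{\tau+t}$, which has both properties. In particular,
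\begin{equation}\label{eq:null}
\text{for every $x\in D_q$,}\qquad T_t(x)\notin E\quad\text{for a.e. }t\in(0,1).
\end{equation}

Let $A\subset E$ be compact, say $A\subset B_R(q)$. By \eqref{eq:null} and Fubini's theorem, for a.e.\ $t\in(0,\frac12)$ we have $T_t(x)\notin A$ for $\mm$-a.e.\ $x\in A$. Since $T_t$ moves the points of $A$ by at most $Rt$, Proposition \ref{prop:mcp} gives, for these $t$,
\[
\mm(A)\le C\,\mm\big(\{y:\ 0<\d(y,A)\le Rt\}\big).
\]
The sets on the right are bounded and decrease to the empty set as $t\downarrow0$. Hence $\mm(A)=0$, and $\mm(E)=0$ by inner regularity.
\end{proof}

The second lemma says that the distance from a far point of an extendable geodesic becomes linear in the blow-up.

\begin{lemma}\label{lem:linear}
Let $\gamma:[0,L]\to X$ be an extendable geodesic with $\gamma_0=x$, and let $\rho_i\to0$ be scales for which \eqref{eq:split} and \eqref{eq:direction} hold. If $y_i\to(w,\zeta)\in\R^k\times Z$ and $s_i\in(0,L]$ satisfy $s_i/\rho_i\to\infty$, then
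\[
\frac{s_i-\d(\gamma_{s_i},y_i)}{\rho_i}\to\la u,w\ra .
\]
\end{lemma}

\begin{proof}
Fix $M>0$. For large $i$, the points $\gamma_{-M\rho_i}$, $\gamma_{M\rho_i}$, $\gamma_{s_i}$ lie in this order on a geodesic, so the triangle inequality gives
\[
M\rho_i-\d(\gamma_{M\rho_i},y_i)\ \le\ s_i-\d(\gamma_{s_i},y_i)\ \le\ \d(\gamma_{-M\rho_i},y_i)-M\rho_i .
\]
Divide by $\rho_i$ and let $i\to\infty$. With $a:=\d_Z(z,\zeta)$, the two outer terms converge to
\[
M-\sqrt{|w-Mu|^2+a^2}\qquad\text{and}\qquad\sqrt{|w+Mu|^2+a^2}-M .
\]
Both tend to $\la u,w\ra$ as $M\to\infty$.
\end{proof}

We can now prove Theorem \ref{thm:intro}, in the following more complete form.

\begin{theorem}\label{thm:main}
Let $p,q\in X$. For $\mm$-a.e.\ $x$ the geodesics $\gamma:=\gamma^{xp}$ and $\eta:=\gamma^{xq}$ are unique, the following angles and limit exist, and
\begin{equation}\label{eq:main}
\angle\gamma x\eta=\angle\eta x\gamma=\angle pxq=\angle qxp=\lim_{s,t\downarrow0}\arccos\frac{s^2+t^2-\d^2(\gamma_s,\eta_t)}{2st}.
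\end{equation}
Moreover, whenever rescalings $(X,\rho_i^{-1}\d,x)$ with $\rho_i\to0$ converge to a Euclidean space $(\R^k,O)$, with $\gamma_{\rho_i}\to\bar p$ and $\eta_{\rho_i}\to\bar q$, the Euclidean angle $\angle\bar pO\bar q$ equals \eqref{eq:main}.
\end{theorem}

\begin{proof}
\textbf{Step 1: the angle between the geodesics.}
Put $b_p:=r_p(x)-r_p$ and $b_q:=r_q(x)-r_q$. By Proposition \ref{prop:mcp} and Lemma \ref{lem:ae}, for $\mm$-a.e.\ $x$ the geodesics $\gamma,\eta$ are unique and extendable, and the limit
\begin{equation}\label{eq:c}
c:=\lim_{t\downarrow0}\frac{b_p(\eta_t)}{t}=\cos\angle\gamma x\eta
\end{equation}
exists. Fix such a point $x$.

Call a sequence of scales $\rho_i\to0$ a \emph{blow-up} if the rescaled spaces converge to a space \eqref{eq:split} in which $\gamma$ and $\eta$ have directions, denoted by $u$ and $v$. Every sequence of scales tending to $0$ has a subsequence which is a blow-up. In a blow-up, Lemma \ref{lem:linear} with $s_i$ equal to the length of the geodesic gives
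\begin{equation}\label{eq:lin}
\frac{b_p(y_i)}{\rho_i}\to\la u,w\ra,\qquad\frac{b_q(y_i)}{\rho_i}\to\la v,w\ra\qquad\text{whenever }y_i\to(w,\zeta).
\end{equation}
Take $y_i=\eta_{\rho_i}\to(v,z)$ and compare with \eqref{eq:c}. We obtain the key identity
\begin{equation}\label{eq:key}
\la u,v\ra=c\qquad\text{in every blow-up.}
\end{equation}
Taking $y_i=\gamma_{\rho_i}$ instead, we get $b_q(\gamma_{\rho_i})/\rho_i\to c$ in every blow-up, that is, $\cos\angle\eta x\gamma=c$. From now on we use only \eqref{eq:lin}, \eqref{eq:key} and Lemma \ref{lem:linear}, so the roles of $p$ and $q$ are symmetric.

\medskip
\textbf{Step 2: the angle between the three points.}
We claim that
\begin{equation}\label{eq:lip}
\lip(r_p+\eps r_q)(x)=\sqrt{1+2\eps c+\eps^2}\qquad\text{for every }\eps\in\R .
\end{equation}
By \eqref{eq:key}, the right-hand side equals $|u+\eps v|$ in every blow-up. The left-hand side is $\limsup_{y\to x}|g(y)|/\d(x,y)$, where $g:=b_p+\eps b_q$.

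Choose points $y_i\ne x$ tending to $x$ which realize this upper limit, and put $\rho_i:=\d(x,y_i)$. After passing to a subsequence, $(\rho_i)$ is a blow-up and $y_i\to(w,\zeta)$ with $|w|\le1$. By \eqref{eq:lin},
\[
|g(y_i)|/\rho_i\to|\la u+\eps v,w\ra|\le|u+\eps v| .
\]
Conversely, in any blow-up choose a unit vector $w$ with $\la u+\eps v,w\ra=|u+\eps v|$, and points $y_i\to(w,z)$. Then $\d(x,y_i)/\rho_i\to1$, so $g(y_i)/\d(x,y_i)\to|u+\eps v|$. This proves \eqref{eq:lip}.

The quotient in Definition \ref{def:points} is therefore $c+\eps/2$, and $\cos\angle pxq=c$. By symmetry, $\cos\angle qxp=c$.

\medskip
\textbf{Step 3: the comparison angles.}
Let $s_i,t_i>0$ tend to $0$, and put
\[
\ell_i:=\d(\gamma_{s_i},\eta_{t_i}),\qquad c_i:=\frac{s_i^2+t_i^2-\ell_i^2}{2s_it_i}.
\]
It suffices to find a subsequence along which $c_i\to c$. By symmetry we may thus assume that $t_i\le s_i$, that $\rho_i:=t_i$ is a blow-up, and that $s_i/t_i\to\lambda\in[1,\infty]$.

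If $\lambda<\infty$, then $\gamma_{s_i}\to(\lambda u,z)$ and $\eta_{t_i}\to(v,z)$, so
\[
c_i\to\frac{\lambda^2+1-|\lambda u-v|^2}{2\lambda}=\la u,v\ra=c .
\]
If $\lambda=\infty$, then Lemma \ref{lem:linear} with $y_i=\eta_{t_i}$ gives $(s_i-\ell_i)/t_i\to\la u,v\ra=c$. In particular $\ell_i/s_i\to1$, and
\[
c_i=\frac{s_i-\ell_i}{t_i}\cdot\frac{s_i+\ell_i}{2s_i}+\frac{t_i}{2s_i}\to c .
\]
This proves \eqref{eq:main}.

Finally, let $\bar p,\bar q$ be as in the statement. They are unit vectors, and by the case $s=t$ we have $|\bar p-\bar q|^2=\lim_i\rho_i^{-2}\d^2(\gamma_{\rho_i},\eta_{\rho_i})=2-2c$. Hence $\cos\angle\bar pO\bar q=c$.
\end{proof}

By \cite{MN}, at $\mm$-a.e.\ point every tangent cone is Euclidean, so the last assertion of Theorem \ref{thm:main} applies to all of them. This is the form in which it appears in \cite[Theorem 4.4]{HM}.

\begin{remark}[A pointwise version]
Once $x$ is fixed, the proof uses only that $\gamma,\eta$ are extendable and that \eqref{eq:key} holds for some constant $c$. In every blow-up we have
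\[
\frac{2\rho_i^2-\d^2(\gamma_{\rho_i},\eta_{\rho_i})}{2\rho_i^2}\to\la u,v\ra ,
\]
so \eqref{eq:key} also follows from the existence of the diagonal limit. Thus, for any two extendable geodesics from any point of an $\rcdkn$ space, the existence of the one-variable limit implies all of \eqref{eq:main}. Combined with Honda's theorem \cite[Theorem 1.2]{H}, this shows that in a Ricci limit space the two-variable formula holds for every pair of extendable geodesics with a common starting point. We make no claim here about every such pair in a general $\rcdkn$ space.
\end{remark}

\end{document}
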